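\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,combelow,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\def\fg{{\mathfrak{g}}}
\def\BC{{\mathbb{C}}}
\def\BK{{\mathbb{K}}}
\def\BN{{\mathbb{N}}}
\def\BR{{\mathbb{R}}}
\def\BZ{{\mathbb{Z}}}
\def\BV{{\mathbb{V}}}
\def\BH{{\mathbb{H}}}
\def\CC{{\mathcal{C}}}
\def\CD{{\mathcal{D}}}
\def\CJ{{\mathcal{J}}}
\def\CO{{\mathcal{O}}}
\def\CQ{{\mathcal{Q}}}
\def\CR{{\mathcal{R}}}
\def\CS{{\mathcal{S}}}
\def\U{\mathbf{U}}
\def\ph{\varphi}
\def\bs{\boldsymbol{\varsigma}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\bp{{\boldsymbol{p}}}
\def\bo{{\boldsymbol{0}}}
\def\hdeg{\operatorname{hdeg}}
\def\vdeg{\operatorname{vdeg}}
\def\Id{\mathrm{Id}}
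\def\ho{\stackrel{\mathsf{H}}{\otimes}}

\begin{document}

\title[Coproducts for all shifts and all zeta functions]{Coproducts on quantum loop algebras for all shifts and all zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Negu\cb{t} recently constructed Drinfeld-Jimbo type coproducts on unshifted quantum loop algebras whose zeta functions satisfy a balancing condition. We construct them for arbitrary shifts and arbitrary zeta functions. They are coassociative up to an explicit associator, and we show that strict coassociativity is impossible. For a simple Lie algebra of any type, we obtain coproducts on shifted quantum affine algebras which need no completion. These were previously known in type $A$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Fix a finite set $I$, a field $\BK$ of characteristic $0$, and non-zero rational functions
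\begin{equation}
\label{eqn:zeta}
\zeta_{ij}(x) \in \frac{\BK[x^{\pm 1}]}{(1-x)^{\delta_{ij}}}, \qquad \text{and set} \qquad g_{ij}(x) = \frac{\zeta_{ij}(x)}{\zeta_{ji}(x^{-1})}.
\end{equation}
We call the zeta functions \emph{balanced} if every $g_{ij}$ is regular and non-zero at $\infty$. Under this hypothesis, Negu\cb{t} \cite[Theorems 1.1 and 3.5]{N} attached to each $\bp \in \BR^I$ a coproduct $\Delta_\bp$ on the associated quantum loop algebra. For a simple Lie algebra $\fg$ and $\bp = \bo$, it is the Drinfeld-Jimbo coproduct.

Two families of algebras are left out. The first consists of shifted quantum loop algebras \cite{FT, HN}. The second consists of algebras with unbalanced zeta functions, such as those of non-symmetric quivers. In the present paper we treat both.

\subsection{Algebras}

A \emph{shift} is a pair $\mu = (\mu^+,\mu^-) \in \BZ^I \times \BZ^I$. It prescribes the orders of the Cartan series $\ph_i^+(z)$ at $\infty$ and $\ph_i^-(z)$ at $0$, and it is \emph{antidominant} if all its entries are $\leq 0$. For unbalanced zeta functions, the generators $e_{i,d}$ and $f_{i,d}$ change these orders, so one is forced to consider all shifts together. We therefore work with an algebra $\U$ that has an idempotent $1_\mu$ for each shift (Definition \ref{def:algebra}). In the balanced case the idempotents are central, and
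$$
\U = \bigoplus_\mu \U_\mu
$$
is the sum of all shifted quantum loop algebras. The algebra of \cite{N} is $\U_0$.

\subsection{Coproducts}

The symbol $\ho$ denotes the horizontal completion of Subsection \ref{sub:completions}. It acts by finite sums on tensor products of modules in category $\CO$.

\begin{theorem}
\label{thm:main}
For any zeta functions \eqref{eqn:zeta} and any $\bp \in \BR^I$, there are a homomorphism and an invertible element
$$
\Delta_\bp : \U \rightarrow \U \ho \U, \qquad \Phi_\bp \in \U \ho \U \ho \U
$$
which make $\U$ into a topological quasi-bialgebra, with $\Delta_\bp(1_\mu) = \sum_\nu 1_\nu \otimes 1_{\mu - \nu}$. In the balanced case, we thus obtain for all shifts $\mu,\nu$ homomorphisms
\begin{equation}
\label{eqn:shifted}
\U_{\mu+\nu} \rightarrow \U_\mu \ho \U_\nu,
\end{equation}
and the one for $\mu = \nu = 0$ is the coproduct of \cite{N}.
\end{theorem}

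\noindent Consequently, category $\CO$ for all shifts together is monoidal, and $q$-characters are multiplicative (Proposition \ref{prop:monoidal}).

\subsection{Coassociativity}

The best statement one could hope for is Theorem \ref{thm:main} with $\Phi_\bp = 1$. It is false, for our coproducts and for any others with multiplicative $q$-characters.

\begin{theorem}
\label{thm:coassociative}
(a) In the balanced case, the component of $\Phi_\bp$ in $\U_\lambda \ho \U_\mu \ho \U_\nu$ equals $1$ if and only if $\mu$ is antidominant.

(b) Suppose that some $\zeta_{ii}$ has a pole at $1$. Consider any homomorphism $\U \rightarrow \U \ho \U$ which preserves horizontal degree, sends $1_\mu$ to $\sum_\nu 1_\nu \otimes 1_{\mu-\nu}$, and makes the $q$-characters of finite-dimensional graded modules multiplicative. Then it is not coassociative.
\end{theorem}

\subsection{Shifted quantum affine algebras}

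Let $\fg$ be a simple Lie algebra with symmetrized Cartan matrix $(d_{ij})$, let $q \in \BC^*$ not be a root of unity, and order $I$. Take
\begin{equation}
\label{eqn:finite type}
\zeta_{ij}(x) = \frac{(q^{-d_{ij}} - x)(-x)^{-\delta_{i>j}}}{(1-x)^{\delta_{ij}}}.
\end{equation}
By \cite{NT}, and after rescaling generators, $\U_\mu$ is then the (simply connected) shifted quantum affine algebra of Finkelberg and Tsymbaliuk \cite{FT}.

\begin{theorem}
\label{thm:affine}
For any simple $\fg$ and any shifts $\mu,\nu$, the map $\Delta_\bo$ takes values in the ordinary tensor product:
$$
\U_{\mu+\nu} \rightarrow \U_\mu \otimes \U_\nu.
$$
These maps are compatible with shift homomorphisms, are coassociative when the middle shift is antidominant, and induce the Drinfeld-Jimbo coproduct for $\mu=\nu=0$.
\end{theorem}

\noindent Such maps were constructed for $\mathfrak{sl}_n$ in \cite[Section 10]{FT}, where the other types were left open. They were recently constructed in super type $A$ by Hu-Li-Luo \cite{HLL} and Leung-Tsymbaliuk \cite{LT}. For shifted Yangians, coproducts are due to \cite{FKPRW} (see \cite{COZZ} for a geometric approach). In that setting, Zhang constructed associators for a one-dimensional middle factor \cite{Z1}, and unitriangular $R$-matrices \cite{Z2}.

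\subsection{Techniques}

The Drinfeld-Jimbo coproduct is a twist of Drinfeld's new coproduct \cite{KT, EKP}, and the same holds for the coproducts of \cite{N}. The idea of obtaining such twists, and quasi-Hopf structures, from a Riemann-Hilbert factorization of a canonical element is due to Enriquez-Rubtsov \cite{ER}; see also \cite{DKP, E}. We follow this idea.

In \cite{N}, the factorization comes from slope subalgebras, and this is where balancing is used. We instead factor the pairing of the shuffle algebra as a bilinear form, by the recursion familiar from renormalization \cite{CK}. The main point is Proposition \ref{prop:tensor}, which says that the two factors are genuine tensors with bounded exponents. Finiteness of $\Delta_\bp$ and $\Phi_\bp$ is then proved by writing each in two ways, one bounded above and one bounded below in vertical degree.

We use results of \cite{N} only in Subsections \ref{sub:balanced} and \ref{sub:affine}. We do not extend to non-zero shifts the realization of $\U_0$ as a Drinfeld double in \cite{N}, and we do not compare our maps with the explicit type $A$ formulas of \cite{FT}.

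\section{Quantum loop and shuffle algebras}

\noindent This Section sets up the algebras. Apart from the idempotents, the material follows \cite{N Arbitrary} and \cite[Section 2]{N}.

\subsection{The shuffle algebra}

Let $\{\bs^i\}$ be the standard basis of $\BZ^I$. We consider Laurent polynomials in variables colored by $I$, symmetric in the variables of each color. For two sets of colored variables $y',y''$, let $\zeta(y'/y'')$ be the product of $\zeta_{ij}(a/b)$ over all $a \in y'$ and $b \in y''$, where $i,j$ are the colors of $a,b$. The shuffle product is
$$
(EE')(y) = \sum_{y = y' \sqcup y''} E(y')E'(y'') \zeta(y'/y'').
$$
Let $\CS^+$ be the algebra generated by $e_{i,d} = y^d$, where $y$ is a single variable of color $i$ and $d \in \BZ$. Let $\CS^-$ be the opposite algebra, with variables denoted by $x$ and generators denoted by $f_{i,d}$. An element of $\CS^\pm$ with $n_i$ variables of color $i$ and homogeneous degree $d$ has
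$$
\deg = (\hdeg, \vdeg) = (\pm \bn, d),
$$
and we write $\CS_{\pm \bn,d}$ for the graded pieces. Let $\varepsilon$ be the projection to horizontal degree $\bo$. Set $e_i(z) = \sum_d e_{i,d}z^{-d}$, $f_i(z) = \sum_d f_{i,d}z^{-d}$ and $\delta(z) = \sum_d z^d$.

\subsection{The pairing}

For arguments of opposite horizontal degrees, set
\begin{align}
\langle e_{i_1}(z_1) \dots e_{i_n}(z_n), F \rangle &= \frac{F(z_1,\dots,z_n)}{\prod_{a<b} \zeta_{i_bi_a}(z_b/z_a)}, & |z_1| \gg \dots \gg |z_n|, \label{eqn:pair} \\
\langle E, f_{i_1}(z_1) \dots f_{i_n}(z_n) \rangle &= \frac{E(z_1,\dots,z_n)}{\prod_{a<b} \zeta_{i_ai_b}(z_a/z_b)}, & |z_1| \ll \dots \ll |z_n|, \label{eqn:pair 2}
\end{align}
where $z_a$ has color $i_a$. On a word in the $e(z_a)$ and a word in the $f(w_a)$, both formulas give the sum, over color-preserving permutations $\sigma$, of
$$
\prod_a \delta(z_a/w_{\sigma(a)}) \prod_{a<b, \ \sigma(a) > \sigma(b)} g_{i_ai_b}(z_a/z_b), \qquad |z_a| \gg |z_b|.
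$$
They therefore define a pairing $\CS^+ \otimes \CS^- \rightarrow \BK$. It is non-degenerate, since a Laurent polynomial is determined by the above expansions.

Dualizing the products gives coassociative operations, written in Sweedler notation:
$$
\langle E, FF' \rangle = \langle E_{(1)}, F \rangle \langle E_{(2)}, F' \rangle, \qquad \langle EE', F \rangle = \langle E, F_{(1)} \rangle \langle E', F_{(2)} \rangle.
$$
By \eqref{eqn:pair}, the first one sends $e_{i_1}(z_1) \dots e_{i_n}(z_n)$ to
\begin{equation}
\label{eqn:reduced}
\sum_{S \subset \{1,\dots,n\}} \prod_{a \in S} e_{i_a}(z_a) \otimes \prod_{a \notin S} e_{i_a}(z_a) \prod_{a<b, \ a \notin S, \ b \in S} g_{i_ai_b}(z_a/z_b), \qquad |z_a| \gg |z_b|,
\end{equation}
and \eqref{eqn:pair 2} gives a similar formula for the second. These sums are finite in each bidegree. Moreover, for fixed $E$ and $F$,
\begin{equation}
\label{eqn:bounds}
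\vdeg E_{(1)} \text{ is bounded below}, \qquad \vdeg F_{(1)} \text{ is bounded above}.
\end{equation}

Let $G_i^\pm(z)$ multiply an element of $\CS^+$ or $\CS^-$ by the product of $g_{ij}(z/w)$ over its variables $w$, where $j$ is the color of $w$, expanded as a Laurent series in $z^{\mp 1}$. These operators are multiplicative and invertible, and $\langle GE,F\rangle = \langle E,GF\rangle$. Define operators $D_i^\pm(z)$ on $\CS^-$ and $\partial^\pm_i(z)$ on $\CS^+$ by
\begin{align*}
\langle e_i(z)E, F\rangle &= \langle E, D_i^+(z)F\rangle, & \langle Ee_i(z), F\rangle &= \langle E, D_i^-(z)F\rangle, \\
\langle E, Ff_i(z)\rangle &= \langle \partial_i^+(z)E, F\rangle, & \langle E, f_i(z)F\rangle &= \langle \partial_i^-(z)E, F\rangle.
\end{align*}
Their values are Laurent series in $z^{\mp 1}$, and they send $f_j(w)$, respectively $e_j(w)$, to $\delta_{ij}\delta(z/w)$. Omitting $i$ and $z$, formula \eqref{eqn:reduced} and its analogue give
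\begin{equation}
\label{eqn:leibniz}
\begin{aligned}
D^+(FF') &= (D^+F)F' + (G^+F)(D^+F'), \\
D^-(FF') &= (D^-F)((G^-)^{-1}F') + F(D^-F'), \\
\partial^+(EE') &= (\partial^+E)(G^+E') + E(\partial^+E'), \\
\partial^-(EE') &= (\partial^-E)E' + ((G^-)^{-1}E)(\partial^-E').
\end{aligned}
\end{equation}

\subsection{The quantum loop algebra}

Let $a_{ij}$ be the order of the pole of $g_{ij}$ at $\infty$. Since $g_{ij}(x)g_{ji}(x^{-1}) = 1$, it is also the order of the zero of $g_{ji}$ at $0$. Consider the shifts $\alpha_j = ((a_{ij})_{i \in I}, (-a_{ji})_{i \in I})$, which all vanish precisely in the balanced case.

\begin{definition}
\label{def:algebra}
The algebra $\U$ is generated by orthogonal idempotents $1_\mu$, by elements $E1_\mu$ and $F1_\mu$ for $E \in \CS^+$ and $F \in \CS^-$, by the coefficients of commuting series
$$
\ph_i^\pm(z)1_\mu = \sum_{d \in \BZ} \frac{\ph^\pm_{i,d}1_\mu}{z^d} = z^{\pm \mu_i^\pm}\left(\kappa_i^\pm + O(z^{\mp 1})\right)1_\mu,
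$$
and by the inverses of $\kappa_i^\pm 1_\mu$. We impose the relations of $\CS^\pm$, together with
\begin{gather*}
e_j(w)1_\mu = 1_{\mu+\alpha_j}e_j(w), \qquad 1_\mu f_j(w) = f_j(w)1_{\mu+\alpha_j}, \qquad \ph_i^\pm(z) 1_\mu = 1_\mu \ph_i^\pm(z), \\
\ph_i^\pm(z)E = (G_i^\pm(z)E)\ph_i^\pm(z), \qquad F\ph_i^\pm(z) = \ph_i^\pm(z)(G_i^\pm(z)F), \\
[e_i(z),f_j(w)] = \delta_{ij}\delta(z/w)\left(\ph_i^-(z) - \ph_i^+(z)\right).
\end{gather*}
\end{definition}

\noindent The algebra is graded, with $\deg \ph^\pm_{i,d} = (\bo,d)$. Induction on words and \eqref{eqn:leibniz} yield
\begin{equation}
\label{eqn:commutator}
\begin{aligned}
{[e_i(z),F]} &= (D_i^-(z)F)\ph_i^-(z) - \ph_i^+(z)(D_i^+(z)F), \\
{[E,f_i(z)]} &= \ph_i^-(z)(\partial_i^-(z)E) - (\partial_i^+(z)E)\ph_i^+(z).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:triangular}
Let $H_\mu$ be the polynomial ring in $\{\ph^\pm_{i,d}1_\mu\}_{i \in I, \pm d \geq -\mu_i^\pm}$, with the $\kappa_i^\pm 1_\mu$ inverted. Multiplication gives an isomorphism $\bigoplus_\mu H_\mu \otimes \CS^- \otimes \CS^+ \cong \U$.
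\end{lemma}

\begin{proof}
First replace $\CS^\pm$ by the free algebras on their generators. The relations become rules for moving $\ph$'s to the left and $e$'s to the right. The only ambiguity which is not plainly resolvable is $e_j(w)f_j(w')\ph_i(z)$. It is resolved by $\delta(w/w')g_{ij}(z/w) = \delta(w/w')g_{ij}(z/w')$, so the statement holds for the free algebras.

The kernels $K^\pm$ of the maps from the free algebras to $\CS^\pm$ are the radicals of the pairing, hence are stable under $G$, $D$ and $\partial$. By \eqref{eqn:commutator}, the ideal they generate is spanned by the ordered products whose second factor is in $K^-$ or whose third factor is in $K^+$.
\end{proof}

\subsection{Completions}
\label{sub:completions}

A \emph{formal sum} with $k$ factors is a family of \emph{components}, one in each space
$$
(\U 1_{\mu_1})_{h_1,v_1} \otimes \dots \otimes (\U 1_{\mu_k})_{h_k,v_k},
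$$
where $(h_a,v_a) \in \BZ^I \times \BZ$ is the degree. For example, $e_{i,d} = \sum_\mu e_{i,d}1_\mu$. Let $\BV_k$ consist of the formal sums whose non-zero components satisfy two conditions:
\begin{itemize}[leftmargin=*]
\item $h_1+\dots+h_k$ takes finitely many values, and each $h_1+\dots+h_a$ is bounded above in $\BZ^I$;
\item for fixed $\mu_1,h_1,\dots,\mu_k,h_k$, the sum $v_1+\dots+v_k$ takes finitely many values, and each $v_1+\dots+v_a$ is bounded below.
\end{itemize}
Each component of a product of such sums has finitely many contributions, so $\BV_k$ is an algebra. We call an element of $\BV_k$ \emph{vertically finite} if it has finitely many components for fixed $\mu_1,h_1,\dots,\mu_k,h_k$. These elements form a subalgebra
$$
\BH_k = \U \ho \dots \ho \U.
$$

\subsection{The Drinfeld coproducts}

The Drinfeld coproduct $\Delta : \U \rightarrow \BV_2$ is given by $\Delta(1_\mu) = \sum_\nu 1_\nu \otimes 1_{\mu-\nu}$, $\Delta(\ph_i^\pm(z)) = \ph_i^\pm(z) \otimes \ph_i^\pm(z)$ and
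$$
\Delta(e_i(z)) = e_i(z) \otimes 1 + \ph_i^+(z) \otimes e_i(z), \qquad \Delta(f_i(z)) = 1 \otimes f_i(z) + f_i(z) \otimes \ph_i^-(z).
$$
Multiplying out on words, one finds
\begin{equation}
\label{eqn:shuffle coproduct}
\Delta(E) = \sum \frac{E(y' \otimes y'')\ph^+(y'')}{\zeta(y'/y'')}, \qquad \Delta(F) = \sum \frac{F(x' \otimes x'')\ph^-(x')}{\zeta(x'/x'')}.
\end{equation}
Here we sum over the number of primed variables of each color, and expand with the primed variables much smaller than the doubly primed ones. The symbols $\ph^+(y'')$ and $\ph^-(x')$ are products of Cartan series over the indicated variables. Their coefficients are placed at the right end of the first and second tensor factor, respectively.

By \eqref{eqn:shuffle coproduct}, $\Delta$ respects the relations of $\CS^\pm$. It respects the other relations by the usual check, which only uses $g_{ij}(x)g_{ji}(x^{-1}) = 1$. It is coassociative, and $\Delta^{(a)}$ will denote its iterate with $a$ factors. Its counit $\varepsilon$ kills the $e$'s, the $f$'s and the $1_\mu$ with $\mu \neq 0$, and sends $\ph_i^\pm(z)1_0$ to $1$.

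Exchanging $\ph^+$ and $\ph^-$ in the formulas for $e_i(z)$ and $f_i(z)$ gives a second coproduct $\Delta'$, for which the vertical bounds go in the other direction. It satisfies \eqref{eqn:shuffle coproduct} with $\ph^\pm$ exchanged and with the opposite expansions.

\subsection{Symmetries}

There are an isomorphism $\omega$ and an anti-isomorphism $\rho$ from $\U$ to the algebra of the transposed functions $\zeta^t_{ij} = \zeta_{ji}$. They are given by
$$
\omega : e_i(z) \mapsto f_i(z^{-1}), \ f_i(z) \mapsto e_i(z^{-1}), \qquad \rho : e_i(z) \mapsto e_i(z^{-1}), \ f_i(z) \mapsto f_i(z^{-1}).
$$
Both send $\ph_i^\pm(z)$ to $\ph_i^\mp(z^{-1})$ and exchange $\mu^+$ with $\mu^-$. Both invert all the variables of shuffle elements. By \eqref{eqn:pair} and \eqref{eqn:pair 2}, we have $\langle E,F\rangle = \langle \omega F, \omega E\rangle = \langle \rho E, \rho F\rangle$. Finally, $\omega$ takes $\Delta$ to $\Delta^{\mathrm{op}}$, while $\rho$ takes $\Delta$ to $\Delta'$.

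\section{Factorizations and coproducts}

\noindent We now factor the pairing, and use one of the factors to twist $\Delta$. The vector $\bp \in \BR^I$ is fixed throughout. The zeta functions are arbitrary until Subsection \ref{sub:balanced}.

\subsection{Forms}

Let $B$ be either $\BK$ or $\BV_1$. A \emph{form} is a bilinear map $X : \CS^+ \times \CS^- \rightarrow B$. We will write $\deg E = (\bm,d)$ and $\deg F = (-\bn,-d')$ for the degrees of its arguments. The form $X$ is called
\begin{itemize}[leftmargin=*]
\item \emph{lower} if for all $\bm,\bn$ we have $X(E,F) = 0$ once $\max(d,d')$ is large enough;
\item \emph{upper} if for all $\bm,\bn$ we have $X(E,F) = 0$ once $\min(d,d')$ is small enough.
\end{itemize}
When $B = \BV_1$, these conditions are imposed on $X(E,F)1_\mu$ for each $\mu$ separately, and we only consider forms for which $\hdeg X(E,F) - \bm + \bn$ is constant. Set
$$
(X * Y)(E,F) = X(E_{(1)},F_{(1)})\, Y(E_{(2)},F_{(2)}).
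$$
By \eqref{eqn:bounds}, this sum is finite if $X$ is lower or $Y$ is upper. Likewise, the sum defining $X*Y*Z$ is finite if $X,Y$ are lower, if $Y,Z$ are upper, or if $X$ is lower and $Z$ is upper. Hence the lower forms and the upper forms are two algebras, and all forms are a bimodule over them. In particular, we have the following principle.

\begin{lemma}
\label{lem:principle}
Suppose that $X * X' = Y * Y'$, where $X,Y$ are lower and $X',Y'$ are upper. If $Y$ and $X'$ are invertible in their respective algebras, then $Y^{-1} * X = Y' * X'^{-1}$ is both lower and upper. \qed
\end{lemma}

A tensor $F_0 \otimes b \otimes E_0 \in \CS^- \otimes B \otimes \CS^+$ defines the form $(E,F) \mapsto \langle E,F_0\rangle b \langle E_0,F\rangle$. This assignment is injective by non-degeneracy, and it takes products to convolutions. It extends to sums of tensors with finitely many terms in each degree. We use it tacitly, and often omit the sign $*$. A sum of tensors of total vertical degree $d_0$ whose form is both lower and upper is vertically finite, for any $d_0$.

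\subsection{Factorizations}

Let $B = \BK$, and let $\CC(E,F) = \langle E,F\rangle$. Consider forms $X$ with $X(1,1) = 1$ which vanish unless $\deg E = -\deg F$. Write $X|_{\bn,d}$ for the restriction to $\CS_{\bn,d} \times \CS_{-\bn,-d}$, and $X|_\bn$ for the sum over $d$. Among these forms, let
\begin{align*}
\Gamma_{<} &= \{X : X|_{\bn,d} = 0 \text{ whenever } \bn \neq \bo \text{ and } d \geq \bp \cdot \bn\}, \\
\Gamma_{\geq} &= \{X : X|_{\bn,d} = 0 \text{ whenever } \bn \neq \bo \text{ and } d < \bp \cdot \bn\}.
\end{align*}
These are groups under convolution, consisting of lower and upper forms respectively.

\begin{lemma}
\label{lem:birkhoff}
There are unique $\CR \in \Gamma_<$ and $\CQ \in \Gamma_\geq$ such that $\CC = \CR * \CQ$. Moreover, if $\CJ = \CR^{-1}$, then for all $E$ and $F$ the functionals $\CJ(E,-)$ and $\CJ(-,F)$ are given by pairing with elements of $\CS^+$ and $\CS^-$, respectively.
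\end{lemma}

\begin{proof}
The equation $\CJ * \CC = \CQ$ reads
$$
\CQ|_\bn - \CJ|_\bn = \sum_{\bo \leq \bm < \bn} \CJ|_\bm * \CC|_{\bn-\bm}.
$$
For each $(\bn,d)$ with $\bn \neq \bo$, exactly one term on the left is allowed to be non-zero. So there is a unique solution, by induction on $\bn$. Fixing the argument $E$ turns the right-hand side into a finite sum of products $\CJ(E_{(1)},-)E_{(2)}$, which lie in $\CS^+$ by induction. The same applies to the argument $F$.
\end{proof}

\begin{proposition}
\label{prop:tensor}
The forms $\CR^{\pm 1}|_{\bn,d}$ and $\CQ^{\pm 1}|_{\bn,d}$ are tensors in $\CS_{-\bn,-d} \otimes \CS_{\bn,d}$. For each $\bn$ there is a number $N$, independent of $d$, such that
\begin{itemize}[leftmargin=*]
\item in $\CR^{\pm 1}|_{\bn,d}$, each variable $x$ has exponents $\geq -N$ and each $y$ has exponents $\leq N$;
\item in $\CQ^{\pm 1}|_{\bn,d}$, each variable $x$ has exponents $\leq N$ and each $y$ has exponents $\geq -N$.
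\end{itemize}
\end{proposition}

\begin{proof}
We begin with the following statement about $\CJ = \CR^{-1}$.

\begin{claim}
\label{claim:vanish}
For each $\bn$ there is $M$ such that $\CJ(Ee_{i,k},F) = 0$ for all $i \in I$, all $k \geq M$, all $E$ of horizontal degree $\bn - \bs^i$, and all $F$.
\end{claim}

\noindent We prove the Claim by induction on $\bn$. Let $k > p_i$, let $E$ be homogeneous, and put $d = \vdeg(Ee_{i,k})$. We may assume $\CJ|_{\bn,d} \neq 0$. Then $\CQ|_{\bn,d} = 0$ and $d \leq \bp \cdot \bn$. It follows that $\vdeg E < \bp \cdot (\bn - \bs^i)$, and so $\CQ(E,-) = 0$.

Write $G_i^-(z)^{-1} = \sum_l \sigma_l z^l$. In each horizontal degree, $l$ is bounded below. By \eqref{eqn:reduced},
$$
(Ee_{i,k})_{(1)} \otimes (Ee_{i,k})_{(2)} = \sum_l E_{(1)}e_{i,k+l} \otimes \sigma_l E_{(2)} + E_{(1)} \otimes E_{(2)}e_{i,k}.
$$
Evaluating $\CQ = \CJ * \CC$ on $(Ee_{i,k},F)$ therefore gives
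$$
0 = \sum_l \CJ(E_{(1)}e_{i,k+l},F_{(1)}) \langle \sigma_l E_{(2)},F_{(2)}\rangle + \CQ(E,F_{(1)}) \langle e_{i,k},F_{(2)}\rangle.
$$
The last term is zero. By induction, the terms with $\hdeg E_{(2)} \neq \bo$ vanish once $k$ exceeds a bound that only depends on $\bn$. The one remaining term is $\CJ(Ee_{i,k},F)$, so the Claim is proved.

\medskip

Let $\hdeg F = -\bn$, and let $F^\circ \in \CS^-$ represent $\CJ(-,F)$. By the Claim, the exponents of the last variable $z_n$ in the series \eqref{eqn:pair} for $F^\circ$ are greater than $-M$. Multiply this series by the denominator of \eqref{eqn:pair}. We find that the exponents of $z_n$ in $F^\circ$ are bounded below in terms of $\bn$ only. The color of $z_n$ is arbitrary and $F^\circ$ is symmetric, so this holds for every variable.

Laurent polynomials of a given homogeneous degree with such a bound form a finite-dimensional space. Thus the $F^\circ$ with $F \in \CS_{-\bn,-d}$ span a space with a finite basis $F_1,\dots,F_r$. Choose $E_1,\dots,E_r \in \CS_{\bn,d}$ with $\langle E_a,F_b\rangle = \delta_{ab}$. Then
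$$
\CJ|_{\bn,d} = \sum_{a=1}^r F_a \otimes \CJ(E_a,-),
$$
which lies in $\CS^- \otimes \CS^+$ by Lemma \ref{lem:birkhoff}. This proves that $\CJ$ is a sum of tensors with the required bound on the $x$'s. By uniqueness, $\omega$ followed by the exchange of the two factors takes $\CJ$ to its analogue for $\zeta^t$. This gives the bound on the $y$'s. A shuffle product changes such bounds by an amount that only depends on horizontal degrees, so they also hold for $\CR = \sum_{k \geq 0}(1-\CJ)^k$.

Nothing above changes if the degrees $d = \bp \cdot \bn$ are assigned to the first factor instead of the second. Since $\rho$ reverses convolution, $\rho(\CQ) * \rho(\CR)$ is a factorization of this kind for $\zeta^t$ and $-\bp$. The statements about $\CQ^{\pm 1}$ follow.
\end{proof}

\noindent In particular, we may regard $\CR$ as an invertible element of $\BV_2$. Its first terms are
\begin{equation}
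\label{eqn:first terms}
\CR = 1 + \sum_{i \in I} \sum_{d < p_i} f_{i,-d} \otimes e_{i,d} + \dots
\end{equation}

\subsection{The double relation}

From now on $B = \BV_1$. We use leg notation in $\CS^- \otimes B \otimes \CS^+$. Thus $\CR_{12}$, $\CR_{23}$, $\Delta(F)_{12}$, $\Delta(E)_{23}$ are lower forms, and their analogues for $\CQ$ and $\Delta'$ are upper forms. Let $\CC_{12}(E,F) = E\varepsilon(F)$ and $\CC_{23}(E,F) = \varepsilon(E)F$. Lemma \ref{lem:birkhoff} and non-degeneracy give
\begin{equation}
\label{eqn:legs}
\CC_{12} = \CR_{12}\CQ_{12}, \qquad \CC_{23} = \CR_{23}\CQ_{23}.
\end{equation}
The next result is the Drinfeld double relation, in a form that holds for all shifts.

\begin{lemma}
\label{lem:double}
For all $E \in \CS^+$ and $F \in \CS^-$, we have
\begin{equation}
\label{eqn:intertwine}
\Delta(E)_{23}\,\CC_{23} = \CC_{23}\,\Delta'(E)_{23}, \qquad \Delta(F)_{12}\,\CC_{12} = \CC_{12}\,\Delta'(F)_{12}.
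\end{equation}
The value of the first form at $(1,F)$ equals the value of the second form at $(E,1)$. We denote this common value by $\CD(E,F)$.
\end{lemma}

\begin{proof}
By the bimodule property, it suffices to check \eqref{eqn:intertwine} on generators. There it is precisely \eqref{eqn:commutator}.

Let $\CD(E,F)$ be the first value. It is determined by $\CD(1,F) = F$ and
\begin{equation}
\label{eqn:left}
\CD(e_i(z)E,F) = e_i(z)\CD(E,F) + \ph_i^+(z)\CD(E,D_i^+(z)F).
\end{equation}
In particular $\CD(E,1) = E$. The second value, computed with $\Delta'$, is determined by this initial condition and the recursion
\begin{equation}
\label{eqn:right}
\CD(E,Ff_j(w)) = \CD(E,F)f_j(w) + \CD(\partial_j^+(w)E,F)\ph_j^+(w).
\end{equation}
So we must derive \eqref{eqn:right} from \eqref{eqn:left}. It is clear for $E = 1$. Assume it holds for $E$. To treat $e_i(z)E$, expand the left-hand side using \eqref{eqn:left}, \eqref{eqn:leibniz} and the induction hypothesis. Expand the right-hand side using \eqref{eqn:leibniz} and \eqref{eqn:left}. The difference of the two sides is
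$$
\delta_{ij}\delta(z/w) \left[\ph_i^+(z)\CD(E,G_i^+(z)F) - \CD(G_i^+(z)E,F)\ph_i^+(z)\right].
$$
The bracket vanishes for $E = 1$ by Definition \ref{def:algebra}. It then vanishes for all $E$ by \eqref{eqn:left} and induction, because $D_k^+(u)G_i^+(z) = g_{ik}(z/u)G_i^+(z)D_k^+(u)$.
\end{proof}

\subsection{The coproduct}

Define a homomorphism $\U \rightarrow \BV_2$ by
\begin{equation}
\label{eqn:coproduct}
\Delta_\bp(-) = \CR^{-1}\Delta(-)\CR.
\end{equation}

\begin{proposition}
\label{prop:coproduct}
The map $\Delta_\bp$ takes values in $\BH_2 = \U \ho \U$. Moreover,
\begin{equation}
\label{eqn:cartan}
\Delta_\bp(\ph_i^\pm(z)) = \left(\ph_i^\pm(z) \otimes \ph_i^\pm(z)\right) \Theta_i^\pm(z), \qquad \Theta_i^\pm(z) \in 1 + \prod_{\bn > \bo} (\CS_{-\bn} \otimes \CS_\bn)[[z^{\mp 1}]].
\end{equation}
\end{proposition}

\begin{proof}
It suffices to consider generators. Since $\CR$ has total horizontal degree $\bo$, it commutes with $\Delta(1_\mu)$. By \eqref{eqn:legs}, \eqref{eqn:intertwine} and Lemma \ref{lem:principle}, the form
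$$
\CR_{23}^{-1}\Delta(E)_{23}\CR_{23} = \CQ_{23}\Delta'(E)_{23}\CQ_{23}^{-1}
$$
is both lower and upper. So $\Delta_\bp(E)$ is vertically finite. The same argument with the legs $12$ applies to $\Delta_\bp(F)$.

For the Cartan series, let $G = G_i^\pm(z)$ and $\theta = G \otimes G^{-1}$. On $\CS_{-\bn} \otimes \CS_\bn$ the leading powers of $z$ cancel, so $\theta$ is a power series in $z^{\mp 1}$. The equality in \eqref{eqn:cartan} holds with $\Theta_i^\pm(z) = \theta(\CR)^{-1}\CR$. On forms, we have $\theta(X)(E,F) = X(GE,G^{-1}F)$. Hence $\theta$ respects convolution and fixes $\CC$, so that
$$
\theta(\CR)^{-1}\CR = \theta(\CQ)\CQ^{-1}.
$$
Each coefficient in $z$ is lower by the left-hand side and upper by the right-hand side. This proves \eqref{eqn:cartan}. Finally, the constant term of $\Theta_i^\pm(z)$ is invertible in $\BH_2$ by the geometric series, and hence so is $\Delta_\bp(\kappa_i^\pm)$.
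\end{proof}

\subsection{The associator}

We first check that $\Delta$ may be applied repeatedly to $\CR$.

\begin{lemma}
\label{lem:iterate}
For all $a,b \geq 1$, we have $(\Delta^{(a)} \otimes \Delta^{(b)})(\CR^{\pm 1}) \in \BV_{a+b}$. The same holds for $\Delta'$ and $\CQ^{\pm 1}$, with the vertical bounds reversed.
\end{lemma}

\begin{proof}
The horizontal condition is clear. Fix all shifts and horizontal degrees. For $j \leq a$, coassociativity identifies $v_1+\dots+v_j$ with the degree in $x'$ of a term of \eqref{eqn:shuffle coproduct}, applied to the first factor of $\CR^{\pm 1}$. This degree is bounded below, by Proposition \ref{prop:tensor} and because $\ph^-(x')/\zeta(x'/x'')$ is expanded near $x' = 0$. For $j > a$, the number $-(v_1+\dots+v_j)$ is similarly a degree in $y''$, and so it is bounded above. The statement for $\CQ$ is proved in the same way.
\end{proof}

For each bracketing $t$ of $k$ letters, we define an invertible element $T_t \in \BV_k$. Set $T_t = 1$ if $k = 1$. If $t$ joins bracketings $t'$ and $t''$ of $a$ and $b$ letters, set
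$$
T_t = (\Delta^{(a)} \otimes \Delta^{(b)})(\CR) \cdot (T_{t'} \otimes T_{t''}).
$$
Thus $T_{(12)3} = (\Delta \otimes \Id)(\CR)\CR_{12}$ and $T_{1(23)} = (\Id \otimes \Delta)(\CR)\CR_{23}$. The associator is
$$
\Phi_\bp = T_{1(23)}^{-1}T_{(12)3}.
$$

\begin{proposition}
\label{prop:associator}
We have $\Phi_\bp^{\pm 1} \in \BH_3$. For all $u \in \U$,
\begin{equation}
\label{eqn:quasi}
(\Id \otimes \Delta_\bp)\Delta_\bp(u) \cdot \Phi_\bp = \Phi_\bp \cdot (\Delta_\bp \otimes \Id)\Delta_\bp(u),
\end{equation}
and the pentagon identity holds in $\BH_4$:
\begin{multline}
\label{eqn:pentagon}
(\Id \otimes \Id \otimes \Delta_\bp)(\Phi_\bp) \cdot (\Delta_\bp \otimes \Id \otimes \Id)(\Phi_\bp) = \\ = (1 \otimes \Phi_\bp) \cdot (\Id \otimes \Delta_\bp \otimes \Id)(\Phi_\bp) \cdot (\Phi_\bp \otimes 1).
\end{multline}
Moreover, $\varepsilon$ is a counit for $\Delta_\bp$, and $(\Id \otimes \varepsilon \otimes \Id)(\Phi_\bp) = 1$.
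\end{proposition}

\begin{proof}
By Lemma \ref{lem:iterate}, $T_{(12)3}$ and $T_{1(23)}$ are invertible lower forms, while
$$
T'_{(12)3} = \CQ_{12}(\Delta' \otimes \Id)(\CQ), \qquad T'_{1(23)} = \CQ_{23}(\Id \otimes \Delta')(\CQ)
$$
are invertible upper forms. We claim that
\begin{equation}
\label{eqn:two factorizations}
T_{1(23)}T'_{1(23)} = \CD = T_{(12)3}T'_{(12)3}.
\end{equation}
Indeed, let $R(E)$ and $Q(E)$ be the elements of $\CS^+$ which represent $\CR(E,-)$ and $\CQ(E,-)$. The equality $\CC = \CR * \CQ$ says that the finite sum $R(E_{(1)})Q(E_{(2)})$ is equal to $E$. By \eqref{eqn:legs} and \eqref{eqn:intertwine}, the value of the left-most form in \eqref{eqn:two factorizations} at $(E,F)$ is the value at $(1,F)$ of
$$
\Delta(R(E_{(1)}))_{23}\,\CC_{23}\,\Delta'(Q(E_{(2)}))_{23} = \Delta\left(R(E_{(1)})Q(E_{(2)})\right)_{23}\CC_{23} = \Delta(E)_{23}\,\CC_{23}.
$$
This value is $\CD(E,F)$. The same calculation with the legs $12$ evaluates the right-most form in \eqref{eqn:two factorizations} to $(\Delta(F)_{12}\,\CC_{12})(E,1)$. By Lemma \ref{lem:double}, this is also $\CD(E,F)$. Lemma \ref{lem:principle} now shows that
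\begin{equation}
\label{eqn:phi twice}
\Phi_\bp = T_{1(23)}^{-1}T_{(12)3} = T'_{1(23)}\left(T'_{(12)3}\right)^{-1}
\end{equation}
is vertically finite, and likewise for its inverse.

The rest is Drinfeld's twisting computation \cite{D}. Let $\Delta_j$ denote $\Delta$ applied to the $j$-th factor of every component of a formal sum. We have $\Delta_j(XY) = \Delta_j(X)\Delta_j(Y)$ whenever $X,Y \in \BV_k$ and $\Delta_j(X),\Delta_j(Y) \in \BV_{k+1}$, because each component on either side involves finitely many components of $X$ and $Y$. By Lemma \ref{lem:iterate}, this applies to all products below.

Let $t^j$ be the bracketing obtained from $t$ by doubling the $j$-th letter. Coassociativity of $\Delta$ gives $T_{t^j} = \Delta_j(T_t)\CR_{j,j+1}$. Hence applying $\Delta_\bp$ to the $j$-th factor sends
$$
T_s^{-1}T_t \mapsto T_{s^j}^{-1}T_{t^j}, \qquad T_t^{-1}\Delta^{(k)}(u)T_t \mapsto T_{t^j}^{-1}\Delta^{(k+1)}(u)T_{t^j}.
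$$
Both sides of \eqref{eqn:quasi} therefore equal $T_{1(23)}^{-1}\Delta^{(3)}(u)T_{(12)3}$, and both sides of \eqref{eqn:pentagon} telescope to $T_{1(2(34))}^{-1}T_{((12)3)4}$. Every factor in these identities is vertically finite, since $\Phi_\bp$ and the values of $\Delta_\bp$ are. The counit properties follow from $(\varepsilon \otimes \Id)(\CR) = (\Id \otimes \varepsilon)(\CR) = 1$.
\end{proof}

\subsection{The balanced case}
\label{sub:balanced}

Suppose now that the zeta functions are balanced. We recall the slope subalgebras of \cite[Definition 3.1]{N}. Given $F \in \CS^-$, split its variables as $x' \sqcup x''$, where $x'$ has $m_i$ variables of color $i$ and $\bm \neq \bo$. Then
\begin{itemize}[leftmargin=*]
\item $F \in \CS^-_{<\bp}$ if, for every splitting, all terms in the expansion of $F/\zeta(x'/x'')$ for $|x'| \ll |x''|$ have degree $> -\bp \cdot \bm$ in $x'$;
\item $F \in \CS^-_{\geq \bp}$ if, for every splitting, all terms in its expansion for $|x'| \gg |x''|$ have degree $\leq -\bp \cdot \bm$ in $x'$.
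\end{itemize}
There are analogous subalgebras $\CS^+_{<\bp}$ and $\CS^+_{\geq \bp}$. By \cite[Proposition 3.3, Lemma 3.4 and Subsection 3.5]{N}, these four algebras have finite-dimensional graded pieces, and multiplication gives isomorphisms $\CS^\pm_{<\bp} \otimes \CS^\pm_{\geq \bp} \cong \CS^\pm$. Under these isomorphisms, the pairing is the tensor product of its two restrictions, which are perfect.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:coproduct} and \ref{prop:associator} prove everything except the comparison with \cite{N}. By the results just recalled, $\CC$ is the convolution of the canonical tensors of $\CS^-_{<\bp} \otimes \CS^+_{<\bp}$ and $\CS^-_{\geq \bp} \otimes \CS^+_{\geq \bp}$. These lie in $\Gamma_<$ and $\Gamma_\geq$, so they equal $\CR$ and $\CQ$ by uniqueness. By \cite[Proposition 3.8]{N}, the coproduct defined there is the conjugate \eqref{eqn:coproduct} of $\Delta$ by the first of these canonical tensors.
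\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coassociative}(a)]
Multiply the middle factor by the central idempotent $1_\mu$, and let $(-\bm,-d)$ be the degree of the first factor.

Suppose $\mu$ is antidominant. Then $\ph_i^-(x)1_\mu$ has no negative powers of $x$, and $\ph_i^+(x)1_\mu$ has no positive powers of $x$. The first factors of $\CR$ and $\CQ$ lie in $\CS^-_{<\bp}$ and $\CS^-_{\geq \bp}$, respectively. So by \eqref{eqn:shuffle coproduct}, all terms of $T_{(12)3}$ and $T_{1(23)}$ with $\bm \neq \bo$ satisfy $d < \bp \cdot \bm$. Similarly, all terms of $T'_{(12)3}$ and $T'_{1(23)}$ satisfy $d \geq \bp \cdot \bm$. Both properties are preserved by products and inverses. By \eqref{eqn:phi twice}, $\Phi_\bp$ only has terms with $\bm = \bo$. The $\bm = \bo$ parts of $T_{(12)3}$ and $T_{1(23)}$ are both $\CR_{23}$, so $\Phi_\bp = 1$.

Conversely, \eqref{eqn:first terms} and the relation $[e_{i,a},f_{i,-b}] = \ph^-_{i,a-b} - \ph^+_{i,a-b}$ show that the part of $T_{(12)3} - T_{1(23)}$ of horizontal degree $(-\bs^i,\bo,\bs^i)$ is
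$$
\sum_{b < p_i \leq a} f_{i,-a} \otimes \ph^-_{i,a-b} \otimes e_{i,b} \ - \sum_{a < p_i \leq b} f_{i,-a} \otimes \ph^+_{i,a-b} \otimes e_{i,b}.
$$
If $\mu_i^- > 0$ or $\mu_i^+ > 0$, this contains a term with middle factor $\kappa_i^-1_\mu$ or $\kappa_i^+1_\mu$. It is then non-zero by Lemma \ref{lem:triangular}.
\end{proof}

\subsection{Quantum affine algebras}
\label{sub:affine}

Let $P = (P_i)_{i \in I}$ and $Q = (Q_i)_{i \in I}$ be tuples of non-zero Laurent polynomials. The \emph{shift homomorphism} $\iota_{P,Q}$ multiplies $e_i(z)$ by $P_i(z)$, $f_i(z)$ by $Q_i(z)$, and $\ph_i^\pm(z)$ by $P_i(z)Q_i(z)$, translating the idempotents accordingly. For any zeta functions,
\begin{equation}
\label{eqn:shift}
\Delta_\bp \circ \iota_{P,Q} = (\iota_{P,1} \otimes \iota_{1,Q}) \circ \Delta_\bp.
\end{equation}
Indeed, this identity holds for $\Delta$, and $\iota_{P,1} \otimes \iota_{1,Q}$ fixes $\CR$.

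\begin{proof}[Proof of Theorem \ref{thm:affine}]
Take the zeta functions \eqref{eqn:finite type} and $\bp = \bo$. Let $\overline{\U}_0$ be the quotient of $\U_0$ by the central elements $\kappa_i^+\kappa_i^- - 1$. By Theorem \ref{thm:main} and \cite[Theorem 3.10]{N}, $\Delta_\bo$ induces the Drinfeld-Jimbo coproduct on $\overline{\U}_0$. In particular, it maps $\overline{\U}_0$ to $\overline{\U}_0 \otimes \overline{\U}_0$. In view of \eqref{eqn:shift} and Theorem \ref{thm:coassociative}(a), it remains to prove that no completion is needed for other shifts.

The series $\Theta_i^\pm(z)$ of \eqref{eqn:cartan} does not depend on the shifts. In $\overline{\U}_0 \otimes \overline{\U}_0$, the series $\ph_i^\pm(z) \otimes \ph_i^\pm(z)$ is invertible. Hence each coefficient of $\Theta_i^\pm(z)$ is a finite tensor, and the same follows for the coefficients of $\Delta_\bo(\ph_i^\pm(z))$ for all shifts. The constant term of $\Theta_i^\pm(z)$ is $1$ in the balanced case, so $\kappa_i^\pm$ and its inverse are group-like.

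Next, \eqref{eqn:commutator} gives
\begin{equation}
\label{eqn:shape}
\Delta_\bo(e_{i,k}) = e_{i,k} \otimes 1 + \sum_\pm \sum_l (\ph^\pm_{i,l} \otimes 1)A^\pm_{k-l},
\end{equation}
where the series $A^\pm(z) = \sum_k A^\pm_k z^{-k}$ are
\begin{align*}
A^+(z) &= \left(G_i^+(z)\CR\right)^{-1}\left[(1 \otimes e_i(z))\CR - D_i^+(z)\CR\right], \\
A^-(z) &= G_i^-(z)\left[\CR^{-1}D_i^-(z)\CR\right].
\end{align*}
The operators $G$ and $D$ act on the first factor. In each horizontal degree, the vertical degree of the second factor of $\CR^{\pm 1}$ is bounded above. So for a fixed degree of the second factor, $A^\pm(z)$ is a well-defined element of $(\CS^- \otimes \CS^+)((z^{\mp 1}))$. It does not depend on the shifts.

In $\overline{\U}_0 \otimes \overline{\U}_0$, the expression \eqref{eqn:shape} is a finite tensor for every $k$. The elements $\ph^\pm_{i,l}$ with $\pm l \geq 0$ are linearly independent in $H_0/(\kappa_j^+\kappa_j^- - 1)_{j \in I}$. By Lemma \ref{lem:triangular}, every $A_k^\pm$ is therefore a finite tensor, and $A_k^\pm = 0$ for $\pm k \ll 0$. For an arbitrary shift $\mu$ in the first factor, only the terms with $\pm l \geq -\mu_i^\pm$ occur in \eqref{eqn:shape}. Thus \eqref{eqn:shape} is a finite tensor for all shifts.

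The statement for $f_{i,k}$ follows by applying $\omega$, since the functions $\zeta^t$ are those of \eqref{eqn:finite type} for the opposite order on $I$.
\end{proof}

\section{Modules and tensor products}

\noindent We return to arbitrary zeta functions. We first record the consequences of Theorem \ref{thm:main} for modules, and then show that an associator is unavoidable.

\subsection{Category $\CO$}

Fix an abelian group containing $\BZ^I$, such as the group of weights when the zeta functions are \eqref{eqn:finite type}. We consider modules $V = \bigoplus_\mu 1_\mu V$ which are graded by this group, compatibly with horizontal degree. Such a module is in \emph{category} $\CO$ if its graded pieces are finite-dimensional, and are non-zero only in finitely many cones $\lambda - \BN^I$.

The $q$-character $\chi_q(V)$ is the formal sum, with multiplicities, of the joint generalized eigenvalues (\emph{loop weights}) of the series $\ph_i^\pm(z)$ on the graded pieces of $V$. Eigenvalues are taken over the algebraic closure of $\BK$. One multiplies $q$-characters by multiplying loop weights and adding degrees.

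\begin{proposition}
\label{prop:monoidal}
The pair $(\Delta_\bp,\Phi_\bp)$ makes category $\CO$ into a monoidal category, and $\chi_q(V \otimes W) = \chi_q(V)\chi_q(W)$.
\end{proposition}

\begin{proof}
Let an element of $\BH_k$ act on a homogeneous pure tensor in a product of $k$ modules in $\CO$. By the condition on cones, only components with all $h_a$ bounded above contribute. Since $h_1+\dots+h_k$ takes finitely many values, the action is a finite sum. The axioms of a monoidal category are then the content of Proposition \ref{prop:associator}.

By \eqref{eqn:cartan}, the operator $\Delta_\bp(\ph_i^\pm(z))$ is block triangular with respect to the degree in $W$. Its diagonal part is $\ph_i^\pm(z) \otimes \ph_i^\pm(z)$, which gives the formula for $q$-characters.
\end{proof}

\subsection{An obstruction}

\begin{proof}[Proof of Theorem \ref{thm:coassociative}(b)]
Write $\zeta_{ii}(z) = N(z)/(1-z)$ with $N(1) \neq 0$. Define a graded module $V = \BK v_+ \oplus \BK v_-$ by
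\begin{align*}
\ph_j^\pm(z)v_+ &= \zeta_{ji}(z)v_+, & f_i(z)v_+ &= \delta(z)v_-, \\
\ph_j^\pm(z)v_- &= \zeta_{ij}(z^{-1})v_-, & e_i(z)v_- &= N(1)\delta(z)v_+,
\end{align*}
with all other actions of the $e$'s and $f$'s equal to zero. The rational functions are expanded in powers of $z^{\mp 1}$, and their orders determine the idempotents that fix $v_\pm$. The relations with the Cartan series hold by the definition of $g_{ji}$. The commutator relation holds because the expansions of $\zeta_{ii}(z^{\pm 1})$ at $0$ and $\infty$ differ by $\pm N(1)\delta(z)$. The relations of $\CS^\pm$ hold because any product of two $e$'s or two $f$'s acts by zero.

Let $L$ be the one-dimensional module on which $\ph_i^\pm(z) = 1-z$ and $\ph_j^\pm(z) = 1$ for $j \neq i$. We form tensor products using the homomorphism in the statement.

By multiplicativity, both loop weights of $V \otimes L$ consist of Laurent polynomials. Its graded pieces are one-dimensional, so $\ph_i^+(z) = \ph_i^-(z)$ on this module. Write
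$$
e_{i,k}(v_- \otimes 1) = a_k(v_+ \otimes 1), \qquad f_{i,l}(v_+ \otimes 1) = b_l(v_- \otimes 1).
$$
The commutator relation gives $a_kb_l = 0$ for all $k,l$. So all $a_k$ or all $b_l$ vanish, and $V \otimes L$ has a submodule $S = \BK v \otimes L$ with $v \in \{v_+,v_-\}$. In the same way, $L \otimes V$ has a submodule $S' = L \otimes \BK v'$ with $v' \in \{v_+,v_-\}$.

Suppose that the homomorphism is coassociative. Then $S \otimes V$ and $V \otimes S'$ are submodules of one and the same module $V \otimes L \otimes V$. Their intersection $\BK v \otimes L \otimes \BK v'$ is a one-dimensional graded submodule of $S \otimes V$. The $e$'s and $f$'s act on it by zero, and so $\ph_i^+(z) = \ph_i^-(z)$ on it.

On the other hand, multiplicativity shows that the $i$-th component of any loop weight of $S \otimes V$ is given by the two expansions of
$$
(1-z)\,\zeta_{ii}(z^{\epsilon})\,\zeta_{ii}(z^{\epsilon'})
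$$
for some $\epsilon,\epsilon' \in \{\pm 1\}$. This function has a pole at $z = 1$, so its expansions at $0$ and $\infty$ are different. This is a contradiction.
\end{proof}

\begin{thebibliography}{FKPRW}

\bibitem[COZZ]{COZZ} Y. Cao, A. Okounkov, Y. Zhou, Z. Zhou, \emph{Shifted quantum groups via critical stable envelopes}, arXiv:2601.01518.

\bibitem[CK]{CK} A. Connes, D. Kreimer, \emph{Renormalization in quantum field theory and the Riemann-Hilbert problem I}, Comm. Math. Phys. 210 (2000).

\bibitem[DKP]{DKP} J. Ding, S. Khoroshkin, S. Pakuliak, \emph{Factorization of the universal $R$-matrix for $U_q(\widehat{\mathfrak{sl}}_2)$}, arXiv:math/0008227.

\bibitem[D]{D} V. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990).

\bibitem[E]{E} B. Enriquez, \emph{Quasi-Hopf algebras associated with semisimple Lie algebras and complex curves}, arXiv:math/0002032.

\bibitem[EKP]{EKP} B. Enriquez, S. Khoroshkin, S. Pakuliak, \emph{Weight functions and Drinfeld currents}, Comm. Math. Phys. 276 (2007).

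\bibitem[ER]{ER} B. Enriquez, V. Rubtsov, \emph{Quasi-Hopf algebras associated with $\mathfrak{sl}_2$ and complex curves}, arXiv:q-alg/9608005.

\bibitem[FKPRW]{FKPRW} M. Finkelberg, J. Kamnitzer, K. Pham, L. Rybnikov, A. Weekes, \emph{Comultiplication for shifted Yangians and quantum open Toda lattice}, arXiv:1608.03331.

\bibitem[FT]{FT} M. Finkelberg, A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, arXiv:1708.01795.

\bibitem[HN]{HN} D. Hernandez, A. Negu\cb{t}, \emph{Borel and shifted category $\CO$}, arXiv:2603.00928.

\bibitem[HLL]{HLL} P.-J. Hu, J.-R. Li, Y.-F. Luo, \emph{Levendorskii-type finite presentations and coproducts of shifted quantum affine superalgebras}, arXiv:2610.05228.

\bibitem[KT]{KT} S. Khoroshkin, V. Tolstoy, \emph{Twisting of quantum (super)algebras. Connection of Drinfeld's and Cartan-Weyl realizations for quantum affine algebras}, arXiv:hep-th/9404036.

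\bibitem[LT]{LT} K. L. Leung, A. Tsymbaliuk, \emph{RTT approach to shifted quantum affine algebras in super type $A$}, arXiv:2612.13601.

\bibitem[N1]{N Arbitrary} A. Negu\cb{t}, \emph{Quantum loop groups for arbitrary quivers}, arXiv:2209.09089.

\bibitem[N2]{N} A. Negu\cb{t}, \emph{A new new coproduct on quantum loop algebras}, arXiv:2602.01130.

\bibitem[NT]{NT} A. Negu\cb{t}, A. Tsymbaliuk, \emph{Quantum loop groups and shuffle algebras via Lyndon words}, Adv. Math. 439 (2024).

\bibitem[Z1]{Z1} H. Zhang, \emph{Theta series for quantum loop algebras and Yangians}, arXiv:2307.04043.

\bibitem[Z2]{Z2} H. Zhang, \emph{Unitriangular $R$-matrices of quantum affine algebras and Yangians via Theta series}, arXiv:2607.02287.

\end{thebibliography}

\end{document}
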